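# A short proof of the Díaz–Gelfert theorem on porcupine-like horseshoes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Díaz and Gelfert constructed transitive non-hyperbolic sets, called porcupines, whose central Lyapunov spectrum has a gap and whose pressure has a first order phase transition. We give a short elementary proof of their theorem. Lengths in the fibre are measured in a singular metric for which one of the two fibre maps is an isometry. A lower bound for the derivative of the other map then gives transitivity, and an upper bound gives the gap. Our example is explicit, real-analytic and isolated in an open set. A final section shows that the method also covers the original $C^1$ family.

## 1. Introduction

We use the definitions of [DG]. Let $F$ be a diffeomorphism from an open set $U\subset\mathbb R^d$ onto its image. The *index* of a saddle is the dimension of its unstable manifold. The *homoclinic class* $H_U(R)$ of a saddle $R$ is the closure of the set of transverse intersections of the stable and unstable manifolds of the orbit of $R$ whose full orbits lie in $U$. It is *non-trivial* if it contains more than one orbit.

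A *porcupine* is a compact invariant set $\Lambda$ with the following properties.

- It is the maximal invariant set in some neighbourhood, and it has a dense orbit.
- It has a dominated splitting into non-trivial bundles $E^s\oplus E^c\oplus E^u$, where $E^s$ is contracted, $E^u$ is expanded, and $E^c$ is one-dimensional and non-hyperbolic.
- It is semiconjugate to a subshift of finite type. Uncountably many fibres of the semiconjugacy (the *spines*) contain a continuum and are called *non-trivial*, and uncountably many are single points.

Put $\varphi_n=\log\|DF^n|_{E^c}\|$ for $n\in\mathbb Z$, and $\varphi=\varphi_1$. The *central spectrum* is the set of values $\lim_{n\to\pm\infty}\varphi_n/n$ at Lyapunov regular points. A *gap* is an open interval that misses the spectrum and has points of the spectrum on both sides. Let $\sigma$ be the shift on $\Sigma_2=\{0,1\}^{\mathbb Z}$.

The following is the main theorem of [DG] (Theorem 2 there), with "real-analytic" in place of "$C^1$" and with an explicit gap.

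**Theorem 1.** *For all $s,u\ge1$ there is a real-analytic diffeomorphism $F$ from an open set $U\subset\mathbb R^{s+u+1}$ onto its image whose maximal invariant set $\Lambda$ in $U$ is a porcupine with the following properties.*

**(A)** *There is a continuous surjection $\varpi\colon\Lambda\to\Sigma_2$ with $\varpi\circ F=\sigma\circ\varpi$. The spine $\varpi^{-1}(\xi)$ is non-trivial for an uncountable dense set of $\xi$, and is a point for a residual set of $\xi$. The points with non-trivial spines form an uncountable dense subset of $\Lambda$.*

**(B)** *Saddles of index $u+1$ are dense in $\Lambda$, and $\Lambda$ contains infinitely many saddles of index $u$. In particular, $\Lambda$ is not uniformly hyperbolic.*

**(C)** *The central spectrum has the gap $(\log2,\log3)$ and contains an interval around $0$. The pressure $t\mapsto\mathcal P(-t\varphi)$ of $F|_\Lambda$ is not differentiable at some point.*

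**(D)** *$\Lambda=H_U(R)$ for a saddle $R$ of index $u+1$. Moreover, $\Lambda$ contains the non-trivial homoclinic class of a saddle of index $u$, and a saddle $Q$ of index $u+1$ with $H_U(Q)=\{Q\}$.*

### Previous work

Horseshoes with spines appear in the work of Díaz, Horita, Rios and Sambarino [DHRS]. Leplaideur, Oliveira and Rios [LOR] found a gap and a phase transition for those sets, all of whose ergodic measures are hyperbolic. Díaz and Gelfert [DG] gave the first examples in which the two kinds of hyperbolicity are mixed as in Theorem 1. Díaz, Gelfert and Rams later described the spectrum more fully [DGR2] and obtained richer phase transitions [DGR1, DGR3].

The simplest proof I know of is that of [DG], whose scheme is also followed in [DGR1, DGR3]. Its main parts are:

1. expanding itineraries and a case analysis of invariant manifolds, for transitivity [DG, §§3.2, 4.1];
2. tempered distortion, periodic orbits with exponents near zero and auxiliary horseshoes, for the interval of exponents [DG, §§3.3, 5.1];
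3. estimates of the times that orbits spend near the two ends of the fibre, for the gap [DG, §3.5].

### What is new

We replace all three parts by consequences of one computation, formula (3) below. Part 1 becomes a covering lemma about translations of the line. Part 2 becomes a rule that keeps a running sum bounded. Part 3 becomes the single inequality (5). We need no distortion or return-time estimates, no Birkhoff–Smale theorem and no existence theorem for equilibrium states.

The proof also gives more than the original argument in two respects. The interval in (C) lies in the spectrum itself, whereas [DG, Proposition 5.2] places it in the closure of the spectrum. And $\Lambda$ is maximal in an open set, whereas the sets of [DG] are maximal only in a closed cube (see Remark 5).

Several ideas are borrowed. The skew product with a cycle, and the expansion of intervals by sending them around the cycle, come from [DHRS, DG]. Taking a fibre map from a flow is as in [DHRS]. Singular metrics are classical for the Chebyshev map $1-2x^2$, whose analogy with porcupines is noted in [DG]. Section 5.3 is an elementary relative of the flip-flop method of Bochi, Bonatti and Díaz [BBD].

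Besides the theorems of Baire and Birkhoff, the proof of Theorem 1 uses two textbook facts:

- For a continuous map of a compact metric space and a continuous function $\psi$, the pressure is $\mathcal P(\psi)=\sup_\mu\big(h(\mu)+\int\psi\,d\mu\big)$, the supremum being over ergodic measures [W, Chapter 9].
- A Lipschitz self-map of a compact subset of $\mathbb R^d$ has finite topological entropy [KH, §3.2].

## 2. The example

Let $I=[-1,1]$ and
$$
f_0(x)=\frac{-3x}{\sqrt{1+8x^2}},\qquad f_1(x)=\frac{1-x}{2}.
$$
These are analytic embeddings of $\mathbb R$, with $f_0(I)=I$ and $f_1(I)=[0,1]$. Since $|f_0'(x)|=3(1+8x^2)^{-3/2}$, we have
$$
\tfrac19\le |f_i'|\le3\ \text{ on } I,\qquad |f_i'|\le\tfrac12\ \text{ outside } I. \tag{1}
$$
For a word $w=w_1\dots w_n$ in the letters $0,1$, write $|w|=n$ and $f_w=f_{w_n}\circ\dots\circ f_{w_1}$.

Use the maximum norm, and let $\mathbf 1=(1,\dots,1)$. Put $U=U_0\cup U_1$, where
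$$
U_i=\{(y,z,x)\in\mathbb R^s\times\mathbb R^u\times\mathbb R:\ |y|<2,\ |z-i\mathbf 1|<\tfrac14,\ |x|<2\},
$$
and define
$$
F(y,z,x)=\big(\tfrac1{10}y+i\mathbf 1,\ 10(z-i\mathbf 1),\ f_i(x)\big)\quad\text{on }U_i .
$$
The sets $U_0,U_1$ are disjoint and have disjoint images. So $F$ is a diffeomorphism onto its image.

Let $(y_k,z_k,x_k)\in U_{\xi_k}$, $k\in\mathbb Z$, be a full orbit. Since it is bounded,
$$
y_k=\sum_{j\ge0}10^{-j}\xi_{k-1-j}\mathbf 1,\qquad z_k=\sum_{j\ge0}10^{-j}\xi_{k+j}\mathbf 1 .
$$
By (1), $\operatorname{dist}(x_k,I)\le2^{-j}\operatorname{dist}(x_{k-j},I)$ for all $j\geq 0$, so $x_k\in I$. Conversely, any $\xi\in\Sigma_2$ and any sequence $x_k\in I$ with $x_{k+1}=f_{\xi_k}(x_k)$ give an orbit in $U$ by these formulas. We may therefore identify $\Lambda$, homeomorphically, with the compact set
$$
\{(\xi,x):x\in I_\xi\},\qquad I_\xi=\bigcap_{n\ge1}f_{\xi_{-n}\dots\xi_{-1}}(I). \tag{2}
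$$
Then $F(\xi,x)=(\sigma\xi,f_{\xi_0}(x))$, and we set $\varpi(\xi,x)=\xi$. The intersection in (2) is nested, so each spine is a point or a segment. We write $\xi=\dots\xi_{-1}.\xi_0\xi_1\dots$, and $x_k$ always denotes the fibre coordinate of $F^k(\xi,x)$.

The derivative $DF$ multiplies the $y$-, $x$- and $z$-directions by $\frac1{10}$, $f_i'(x)$ and $10$. By (1), these directions form a dominated splitting $E^s\oplus E^c\oplus E^u$ over $\Lambda$. A fixed point $r\in I$ of $f_w$ gives a periodic point $(w^{\mathbb Z},r)$. It is a saddle of index $u$ if $|f_w'(r)|<1$, and of index $u+1$ if $|f_w'(r)|>1$.

Near a saddle the return map is a product of maps in $y$, $z$ and $x$. Its local stable and unstable manifolds are thus parallel to complementary coordinate subspaces. Since $DF$ preserves these subspaces, *every homoclinic orbit in $U$ is transverse*.

## 3. The metric

Both $f_0$ and $f_1$ map $X=(-1,0)\cup(0,1)$ into itself. Give $X$ the metric $|dx|/v(x)$, where $v(x)=|x|(1-x^2)$. In this metric the derivative of $f_w$ has norm
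$$
D_w(x)=|f_w'(x)|\,\frac{v(x)}{v(f_w(x))}.
$$
These norms obey the chain rule, and $D_w=|f_w'|$ at fixed points of $f_w$. Substitution gives
$$
v(f_0(x))=\frac{3|x|(1-x^2)}{(1+8x^2)^{3/2}},\qquad v(f_1(x))=\frac{(1-x^2)(3-x)}{8},
$$
and hence
$$
\boxed{\,D_0(x)=1,\qquad D_1(x)=\frac{4|x|}{3-x}.\,} \tag{3}
$$
In particular,
$$
D_1\le2\ \text{ on }X,\qquad D_1\ge\tfrac43\ \text{ on }[\tfrac34,1). \tag{4}
$$
The arclength coordinate $\log\big(x/\sqrt{1-x^2}\big)$ identifies $(0,1)$ with $\mathbb R$. In this coordinate $g=f_0^2$ is the translation by $\log9$.

From now on, an *interval* in the fibre means a non-degenerate compact interval contained in $X$.

**Lemma 2 (covering).** *For all intervals $J,K$ and all $M>0$, there is a word $w$ such that $f_w(J)\supset K$ and $D_w\ge M$ on $f_w^{-1}(K)$.*

*Proof.* The isometry $f_0$ exchanges the two halves of $X$, so we may assume $J,K\subset(0,1)$. Translate $J$ by a power of $g$ until it lies in $[\frac34,1)$ and its $f_1$-image lies to the left of $K$. This is possible because $f_1(1)=0$. Then apply $f_1$.

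The result is again an interval in $(0,1)$, and by (4) it has been expanded by at least $\frac43$ at every point. Repeat the procedure until the total expansion exceeds $M$ and the length of the interval, in our metric, exceeds that of $K$ by more than $\log 9$. The interval lies to the left of $K$, so one of its forward translates under $g$ contains $K$. ∎

## 4. Proof of (A), (B), (D) and transitivity

For a word $a$ and an interval $J$, define the *box*
$$
V(a,J)=\{(\xi,x)\in\Lambda:\ x\in J\text{ and }\xi_0\xi_1\dots\text{ begins with }a\}.
$$
Every neighbourhood of a point $(\xi,x)\in\Lambda$ contains a set $F^n(V(a,J))$ with $0\le n<|a|$. Indeed, take $n$ large, $a=\xi_{-n}\dots\xi_n$, and then $J$ inside a small neighbourhood of $x_{-n}$. Consequently, *an invariant set that meets every box is dense in $\Lambda$*.

Note also that $I_\xi=I$ whenever $\xi_k=0$ for all $k<0$, because $f_0(I)=I$.

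**Spines.** Let $\Sigma^0$ be the set of sequences with $\xi_k=0$ for all sufficiently negative $k$. It is invariant, uncountable and dense. For $\xi\in\Sigma^0$ we have $I_\xi=f_w(I)$ for some word $w$, so the spine is non-trivial. The invariant set $\varpi^{-1}(\Sigma^0)$ is uncountable and meets every box, so it is dense.

By (2), the set of $\xi$ for which $I_\xi$ has Euclidean length less than $1/m$ is open. It is dense, since it contains every $\xi$ with $\xi_k=1$ for all sufficiently negative $k$. Intersecting over $m\geq 1$ gives a residual, hence uncountable, set of sequences whose spines are points. This proves (A).

**Transitivity.** Given boxes $V(a,J)$ and $V(a',J')$, apply Lemma 2 to $f_a(J)$ and $J'$. We obtain a word $w$ and a point $x\in J$ with $f_{aw}(x)\in J'$. The point $(\dots00.awa'00\dots,\,x)$ lies in the first box, and its $|aw|$-th iterate lies in the second. So every non-empty open subset of $\Lambda$ has a forward image meeting any other. By Baire's theorem there is a dense orbit.

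**Saddles of index $u+1$.** Given $V(a,J)$, apply Lemma 2 to $f_a(J)$ and $J$ with $M=2/\min_J D_a$, and put $c=aw$. Then $f_c^{-1}$ maps $J$ into itself and contracts our metric by a factor of at most $\frac12$. It therefore has a fixed point $r$ that attracts all of $J$. The point $(c^{\mathbb Z},r)\in V(a,J)$ is a saddle of index $u+1$. Hence such saddles are dense.

**The homoclinic class.** Fix one of these saddles $R=(c^{\mathbb Z},r)$, and let $K$ be the interval on which $f_c^{-1}$ contracts. Given a box $V(a,J)$, Lemma 2 provides words $p,q$ with
$$
f_p(K)\supset J,\qquad f_q(f_a(J))\supset K .
$$
Choose $x\in J$ with $f_{aq}(x)=r$, and consider
$$
(\dots ccp\,.\,aqcc\dots,\ x).
$$
Forwards, its fibre orbit lands on $r$. Backwards, it passes through $f_p^{-1}(x)\in K$ and then converges to $r$ under $f_c^{-1}$. So this point belongs to $V(a,J)$ and is homoclinic to the orbit of $R$. Homoclinic points are thus dense in $\Lambda$. They are transverse, and $H_U(R)\subset\Lambda$ by definition, so $H_U(R)=\Lambda$.

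**Saddles of index $u$.** For $n\ge2$ we have $|f_{01^n}'|\le3\cdot2^{-n}<1$ on $I$. This gives a saddle of index $u$ over each sequence $(01^n)^{\mathbb Z}$, and completes (B). In particular $E^c$ is non-hyperbolic, so $\Lambda$ is a porcupine.

The fixed point $P=(1^{\mathbb Z},\frac13)$ has index $u$, and $(\dots11.011\dots,\frac13)$ is homoclinic to it. Thus $H_U(P)\subset\Lambda$ is non-trivial.

**The saddle $Q$.** The fixed point $Q=(0^{\mathbb Z},0)$ has index $u+1$. Suppose that $(\xi,x)$ tends to $Q$ in both time directions. Then $\xi_k=0$ for large $k$. Since $|f_0^n(x')|\to1$ for every $x'\ne0$, also $x_k=0$ for large $k$.

As $X$ is forward invariant, it follows that $x_k\in\{-1,0,1\}$ for all $k$. So $x_k=0$ for all sufficiently negative $k$ as well. But $f_0(0)=0$ and $f_1(0)\in X$, so the letter $1$ never occurs, and $(\xi,x)=Q$. Hence $H_U(Q)=\{Q\}$, which completes (D).

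## 5. Proof of (C)

### 5.1. The gap

**Lemma 3.** *Every point of $\Lambda$ either tends to $Q$ under forward iteration or satisfies $\limsup_{n\to\infty}\varphi_n/n\le\log2$.*

*Proof.* Suppose that $x_k\in X$ for some $k\ge0$. By (3), (4) and $v\le1$, every word $w$ satisfies
$$
|f_w'(x_k)|=D_w(x_k)\,\frac{v(f_w(x_k))}{v(x_k)}\le\frac{2^{|w|}}{v(x_k)}, \tag{5}
$$
which gives the bound.

Otherwise $x_k\in\{-1,0,1\}$ for all $k\ge0$. If the value $0$ never occurs, all fibre derivatives along the forward orbit have modulus at most $\frac12$. If it does occur, only the letter $0$ can follow, and the orbit tends to $Q$. ∎

The central spectrum therefore lies in $(-\infty,\log2]\cup\{\log3\}$. The exponents of $P$ and $Q$ are $-\log2$ and $\log3$, so $(\log2,\log3)$ is a gap.

### 5.2. The phase transition

A generic point of an ergodic measure $\mu\ne\delta_Q$ does not tend to $Q$. By Lemma 3 and (1), we get $-\log9\le\int\varphi\,d\mu\le\log2$. The variational principle gives
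$$
\mathcal P(-t\varphi)+t\log3=\max\{0,G(t)\},\qquad
G(t)=\sup_{\mu\ne\delta_Q\text{ ergodic}}\Big[h(\mu)+t\Big(\log3-\int\varphi\,d\mu\Big)\Big].
$$
The function $G$ is finite, and it is a supremum of affine functions with slopes in $[\log\frac32,\log27]$. So it is continuous and increasing, with a unique zero $t_*$. The function $\max\{0,G\}$ vanishes for $t\le t_*$ and is at least $(t-t_*)\log\frac32$ for $t\ge t_*$. Hence the pressure is not differentiable at $t_*$.

### 5.3. An interval of exponents

Let $\Delta=[\frac34,b]$ with $b=g(\frac34)$, and let $L=[f_1(b),b]\supset\Delta$. Since $f_1$ is a decreasing Euclidean contraction, $f_1(L)\subset L$. From any $x\in L$ we have two *moves*, each a word $w$ with $f_w(x)\in L$.

- **Up.** Apply $g$ until the point first lies in $\Delta$ (possibly zero times), then apply $f_1$. Here $D_w(x)\ge\frac43$.
- **Down.** Apply $f_1^m$, where $m$ is fixed so that $2^{-m}\max_Lv/\min_Lv\le\frac34$. Here $D_w(x)\le\frac34$.

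Since $L$ is a compact subset of $(0,1)$, all moves have length at most some $N$. Fix any $\alpha$ with $|\alpha|\le\frac1N\log\frac43$.

Start at some $x\in L$ and concatenate moves by the following rule. If $w$ is the word built so far, put
$$
T=\log D_w(x)-\alpha|w|.
$$
Move up if $T\le0$, and down otherwise. An up move does not decrease $T$, a down move does not increase it, and each move changes it by a bounded amount. So $T$ stays bounded.

Let $Z\in\Lambda$ have fibre coordinate $x$, past $\dots00$, and the infinite word just built as its future. The function $\log v$ is bounded on $L$, and the moves have bounded length. Hence there is $C$ such that
$$
|\varphi_n(Z)-n\alpha|\le C\qquad(n\ge0).
$$
Let $Y=\lim F^{k_j}(Z)$, with $k_j\to\infty$, be any $\omega$-limit point of $Z$. For every $n\in\mathbb Z$,
$$
|\varphi_n(Y)-n\alpha|=\lim_j|\varphi_{k_j+n}(Z)-\varphi_{k_j}(Z)-n\alpha|\le2C .
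$$
On $E^s$ and $E^u$ the derivative is a constant scalar. So $Y$ is Lyapunov regular, with central exponent $\alpha$. This proves (C), and the proof of Theorem 1 is complete. ∎

## 6. Complement: the original family

This section is not needed for Theorem 1. It shows that the method does not depend on our choice of example, or on smoothness beyond $C^1$.

The maps of [DG, Definition 2.1] are step skew products over an affine horseshoe whose rates dominate those in the fibre. Their $C^1$ fibre maps $f_0,f_1\colon[0,1]\to[0,1]$ satisfy the following conditions.

1. The fixed points of $f_0$ are exactly $0$ and $1$, and $\lambda=f_0'(1)\le f_0'\le f_0'(0)=\beta$, where $0<\lambda<1<\beta$.
2. $-1<f_1'<0$ and $f_1(1)=0$.
3. There are $a_0\in(0,1)$ and $a_1=f_0^{n_0}(a_0)$, with $n_0\geq1$, such that $f_1(a_1)<a_0$, $f_0'\ge1$ on $[0,f_0(a_0)]$, and $f_0'\le1$ on $[a_1,1]$.
4. For some $\alpha_0>1$, we have $\lambda\,(f_0^{n_0})'>\alpha_0$ on $I_0=[a_0,f_0(a_0)]$, and $|f_1'|>1/\alpha_0$ on $\Delta=[a_1,f_0^2(a_1)]$.

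(The last interval is misprinted in condition (F1.ii) of the arXiv text. Their lemma on expanding itineraries uses the bound on $\Delta$.)

**Proposition 4.** *For these maps, the maximal invariant set $\Lambda$ in the closed cube is transitive and satisfies (A)–(D), with the cube in place of $U$ and with a gap $(\rho,\log\beta)$ for some $\rho\in(0,\log\beta)$.*

*Proof.* Take $I=[0,1]$, $X=(0,1)$ and $g=f_0$. Then $\Lambda$ is again given by (2). We supply the three ingredients of the proof above.

*The metric.* Choose a continuous function $v$ on $I_0$ with
$$
v(a_0)=1,\qquad v(f_0(a_0))=f_0'(a_0),\qquad 1\le v\le f_0'\circ f_0^{-1}.
$$
Extend it to $X$ by $v\circ f_0=f_0'\cdot v$, so that $D_0=1$. Conditions 1, 3 and 4 give $v\le1$ on $(0,a_0]\supset f_1(\Delta)$ and $v>\alpha_0$ on $\Delta$. Hence $D_1\ge\kappa$ on $\Delta$ for some $\kappa>1$. Scale arclength so that $f_0$ is the translation by $1$. Then $\Delta$ has length $2$.

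*Covering.* Call an interval $K$ a *target* if the conclusion of Lemma 2 holds for $K$ and all $J,M$. Images of targets under the maps $f_w$ are targets. It suffices to show that every interval contains a target, since in Section 4 we may then use only boxes $V(a,J)$ in which $J$ is a target.

Given an interval $J$, move it to the left of $\Delta$ by a word $0^n1$. Then repeat this step: shorten the interval to length $1$ if it is longer, translate it into $\Delta$, and apply $f_1$. Each step expands by at least $\kappa$ and ends to the left of $\Delta$. Eventually the length is at least $\kappa$ and the total expansion exceeds $M$.

A forward translate of the resulting interval contains any given interval of length at most $\kappa-1$ in $[a_1,1)$. So all such intervals are targets. The open sets $f_0^nf_1((a_1,1))$, $n\ge0$, cover $X$, so every interval contains a target.

*The gap.* Let $\psi(x)=\min\{x,B(1-x)\}$, with $B$ so large that $\psi(x)=x$ on $[0,f_0(a_1)]$. The ratios $\psi/(\psi\circ f_i)$ have finite limits at $0$ and $1$, so they are bounded on $X$ by some $C>1$. On $(0,a_1]$ we have $\psi(x)/\psi(f_0(x))=x/f_0(x)\le\theta$ for some $\theta<1$. In the metric $|dx|/\psi(x)^\varepsilon$, both maps therefore have derivative of norm at most
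$$
e^\rho:=\max\{\beta\theta^\varepsilon,\ C^\varepsilon\}.
$$
For small $\varepsilon>0$ this number lies in $(1,\beta)$. Inequality (5) and Lemma 3 follow, with $\psi^\varepsilon$ in place of $v$ and $e^\rho$ in place of $2$.

Sections 4 and 5 now apply with different constants. Replace $\{-1,0,1\}$ by $\{0,1\}$, the point $\frac13$ by the fixed point of $f_1$, and the rates $3,\ 2,\ \frac43,\ \frac12$ by $\beta,\ e^\rho,\ \kappa,\ \max|f_1'|$. Use the words $01^n$ only for large $n$. In §5.3 use the present $\Delta$, with $b=\max\Delta$. If the two branches of the horseshoe have different linear parts, choose $Y$ to be a Lyapunov regular point of the compact invariant set $\omega(Z)$; one exists by Oseledets' theorem. ∎

**Remark 5.** In Proposition 4 the closed cube cannot be replaced by an open set, contrary to [DG, Remark 2.2]. Extend $f_0,f_1$ in any $C^1$ way beyond $[0,1]$, and follow the itinerary $\dots00.100\dots$ with $x_0=-\eta$ for small $\eta>0$. The backward fibre orbit stays in $[-\eta,0)$. The point $x_1$ is close to $f_1(0)$, which lies in the basin of the attracting fixed point $1$ of $f_0$. As $\eta\to0$, the whole orbit converges uniformly to the orbit with $x_0=0$, which lies in $\Lambda$. So every neighbourhood of $\Lambda$ contains a full orbit that is not in $\Lambda$.

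This is why our example has fibre $[-1,1]$ and a map $f_0$ that exchanges the two sides of its repelling fixed point.
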